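\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Predicting the ultimate supremum of a strictly stable L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a strictly stable L\'evy process with index $\alpha$, positivity parameter $\rho$ and running supremum $S$. We study the minimization of $\EE(S_T-X_\tau)^p$ over stopping times $\tau\le T$, allowing jumps of both signs. For $1<p<\alpha<2$ we find an explicit number $\rho_*(\alpha,p)<1/2$ such that the unique optimal stopping time equals $T$ if $\rho\le\rho_*$, equals $0$ if $\rho\ge1-\rho_*$, and is otherwise the first time at which $S_t-X_t\ge z_*(T-t)^{1/\alpha}$, for a constant $z_*\in(0,\infty)$. When $X$ has no negative jumps, this answers a question of Bernyk, Dalang and Peskir: at and beyond their breakdown points the stopping set is empty. For $p<1\wedge\alpha$ we show that it is optimal to stop at once if $\rho\le1/2$ and to wait until $T$ if $\rho\ge1/2$.
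\end{abstract}

\maketitle

\section{Introduction}

An observer who watches a process $X=(X_t)_{0\le t\le T}$, and may stop it once, would like to do so near the value $S_T=\sup_{0\le t\le T}X_t$, which is revealed only at time $T$. Measuring the error by a power $p>0$ gives the optimal prediction problem
\begin{equation}\label{problem}
V=\inf_{0\le\tau\le T}\EE(S_T-X_\tau)^p,
\end{equation}
where $\tau$ runs over the stopping times of $X$. For standard Brownian motion it was solved in \cite{GPS} for $p=2$ and in \cite{Pe} for general $p$, and a drift was added in \cite{DP}. Allaart \cite{Al} considered concave errors for L\'evy processes that can be coupled with $-X$ so that the increments of one process dominate those of the other. He showed that either $\tau\equiv0$ or $\tau\equiv T$ is then optimal. Related problems with an infinite horizon are studied in \cite{BS,BKO,CS}.

The closest earlier work is that of Bernyk, Dalang and Peskir \cite{BDP}, who treated stable processes with no negative jumps and $1<p<\alpha<2$. They found breakdown points $\alpha_*\approx1.57$ and $p_*(\alpha)$ such that, for $\alpha>\alpha_*$ and $p<p_*(\alpha)$, the stopping time
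\begin{equation}\label{tau}
\tau_*=\inf\{t\in[0,T]:S_t-X_t\ge z_*(T-t)^{1/\alpha}\}
\end{equation}
is optimal for a suitable $z_*\in(0,\infty)$. For $\alpha<\alpha_*$ or $p>p_*(\alpha)$ they showed that one should not stop when $S_t-X_t$ is large, and they left open whether one should ever stop before $T$. Their solution uses the absence of negative jumps in an essential way.

The aim of this paper is to find the form of the optimal rule for every strictly stable process with jumps and nonmonotone paths, and for every $p$. Our main result (Theorem \ref{main}) concerns the range $1<p<\alpha<2$. Let $\rho=\PP(X_1>0)$, and define $\rho_*=\rho_*(\alpha,p)\in(0,1/\alpha)$ by
\begin{equation}\label{rhostar}
\pi\cot(\pi\alpha\rho_*)=\pi\cot(\pi p)+\frac{\Gamma(\alpha)\Gamma(1-p)}{\Gamma(1+\alpha-p)} .
\end{equation}
Then $\rho_*<1/2$, and the optimal stopping time is unique and equals
\[
T\ \text{ if }\rho\le\rho_*,\qquad
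\tau_*\text{ from \eqref{tau} if }\rho_*<\rho<1-\rho_*,\qquad
0\ \text{ if }\rho\ge1-\rho_* .
\]
We also determine the shape of the whole stopping set. The case $\rho=1-1/\alpha$ settles the question from \cite{BDP}, including the critical parameters. In that case we further prove that $z_*$ is the only root of the smooth-fit equation (Proposition \ref{root}), whereas Theorem 11 of \cite{BDP} singles it out by a minimality property. When $X$ has negative jumps, we do not obtain a closed equation for $z_*$.

For $p<1\wedge\alpha$ the preference is reversed (Theorem \ref{concave}): $\tau\equiv0$ is optimal if $\rho\le1/2$, and $\tau\equiv T$ is optimal if $\rho\ge1/2$. For $\alpha\le1$ or $\rho=1/2$ this goes back to Allaart \cite{Al}. His coupling does not exist in the remaining cases, where $X$ is an asymmetric martingale. All other values of $p$ are degenerate and are dealt with in Section \ref{sec2}.

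We borrow from \cite{BDP} the reduction to a one-dimensional stopping problem, and the use of the drift $H$ of the gain process. The main new step is a factorization of $H$ into a positive function and a strictly increasing one (Proposition \ref{factor}). It rests on Kuznetsov's formula \cite{Ku} for the Mellin transform of $S_1$, and on the unimodality theorems of Ibragimov \cite{Ib} and Yamazato \cite{Ya}. Letemplier and Simon \cite{LS1,LS2} have used multiplicative factorizations and self-decomposability in a similar spirit to study the shape of other stable functionals.

\section{The optimal prediction problem}\label{sec2}

1. Let $X$ be a L\'evy process with
\begin{equation}\label{cf}
\EE e^{i\lambda X_t}=\exp\bigl(-t|\lambda|^\alpha e^{-i\pi\alpha(\rho-1/2)\operatorname{sgn}\lambda}\bigr),
\end{equation}
where either $\alpha\in(0,1]$ and $\rho\in(0,1)$, or $\alpha\in(1,2)$ and $\rho\in[1-1/\alpha,1/\alpha]$. Up to a constant factor, these are all strictly stable processes with jumps and nonmonotone paths. Put $\hat\rho=1-\rho$. The L\'evy measure $\nu$ has density $c_+x^{-1-\alpha}$ for $x>0$ and $c_-|x|^{-1-\alpha}$ for $x<0$, where
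\[
c_+=\Gamma(1+\alpha)\frac{\sin\pi\alpha\rho}{\pi},\qquad
c_-=\Gamma(1+\alpha)\frac{\sin\pi\alpha\hat\rho}{\pi}.
\]
Write $S_t=\sup_{u\le t}X_u$ and $\hat S_t=\sup_{u\le t}(-X_u)$, and let $(\cF_t)$ be the augmented natural filtration of $X$.

We use the following standard facts (see \cite{Be}). The variables $S_1$ and $\hat S_1$ are strictly positive and have finite moments of every order in $(0,\alpha)$. By time reversal, $S_1-X_1$ has the law of $\hat S_1$. If $\alpha>1$, then $X$ is a martingale and enters both open half-lines immediately. Scaling shows that $V$ is proportional to $T^{p/\alpha}$, so we take $T=1$ in the proofs.

2. Only $p\in(0,\alpha)\setminus\{1\}$ needs attention. If $p=1<\alpha$, all stopping times have the same error, by the martingale property. Now let $p\ge\alpha$. If $c_+>0$, then $\EE S_t^p=\infty$ for all $t>0$. Hence only $\tau\equiv T$ can have a finite error, and it does so exactly when $c_-=0$. If $c_+=0$, then $\alpha>1$, $S_T$ has all moments, and $\tau\equiv0$ is the only rule with a finite error. Indeed, a finite error gives $\EE|X_\tau|^\alpha<\infty$, so by Doob's inequality the largest jump up to time $\tau$ has a finite moment of order $\alpha$. But if $\EE\tau>0$, the probability that its size exceeds $x$ is asymptotic to $(c_-/\alpha)x^{-\alpha}\EE\tau$.

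3. \emph{Time change.} Let $p<\alpha$. Following \cite{BDP}, set $t(s)=1-e^{-\alpha s}$ and, for $z\ge0$,
\[
Z_s=Z^z_s=e^s\bigl(z\vee S_{t(s)}-X_{t(s)}\bigr),\qquad
G(z)=\EE(z\vee S_1)^p,\qquad V_1(z)=\EE(z\vee S_1-X_1)^p .
\]
Then $Z$ is a Feller process on $[0,\infty)$ in the filtration $(\cF_{t(s)})$. This is \cite[Proposition 1]{BDP}, whose proof uses only scaling and stationary independent increments. Clearly
\begin{equation}\label{bounds}
z-X_{t(s)}\le Z^z_s\le e^s(z+S_1+\hat S_1).
\end{equation}
Stopping times $\tau\le1$ of $X$ correspond, through $\tau=t(\sigma)$, to stopping times $\sigma\le\infty$ of the new filtration. The strong Markov property of $X$ and scaling give
\begin{equation}\label{proj}
\EE\bigl[(z\vee S_1-X_\tau)^p\,\big|\,\cF_\tau\bigr]=e^{-p\sigma}G(Z^z_\sigma),\qquad
\EE\bigl[(z\vee S_1-X_1)^p\,\big|\,\cF_\tau\bigr]=e^{-p\sigma}V_1(Z^z_\sigma).
\end{equation}
On $\{\sigma=\infty\}$ both right-hand sides are read as $(z\vee S_1-X_1)^p$. Thus the value in \eqref{problem} is $V(0)$, where
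\begin{equation}\label{osp}
V(z)=\inf_{0\le\sigma\le\infty}\EE\,e^{-p\sigma}G(Z^z_\sigma).
\end{equation}
The stopping set is $D=\{z\ge0:V(z)=G(z)\}$.

Up to and including Proposition \ref{root} we assume that $1<p<\alpha<2$, and we write
\[
q=p-1,\qquad a=\alpha-p .
\]
Note that $q,a>0$ and $q+a=\alpha-1\le\alpha\rho\le1$.

\section{The law of the supremum}\label{sec3}

1. Let $\cG(z)=G(z;\alpha)$ be Barnes' double gamma function. We need two of its properties (see \cite[Section 4]{Ku}). First,
\[
\cG(z+\alpha)=(2\pi)^{(\alpha-1)/2}\alpha^{1/2-z}\Gamma(z)\cG(z).
\]
Second, its Weierstrass product shows that, for $x,y>0$,
\begin{equation}\label{weier}
(\log\cG)''(x)-(\log\cG)''(y)=\sum_{m,n\ge0}\bigl[(y+m+n\alpha)^{-2}-(x+m+n\alpha)^{-2}\bigr].
\end{equation}
Kuznetsov \cite[Section 6]{Ku} proved that, for $-\alpha\rho<\re r<\alpha$,
\begin{equation}\label{kuz}
\EE S_1^r=\alpha^r\,\frac{\cG(\alpha\rho)}{\cG(1+\alpha\hat\rho)}\,
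\frac{\cG(\alpha+r)}{\cG(\alpha\rho+r)}\,\frac{\cG(1+\alpha\hat\rho-r)}{\cG(\alpha-r)} .
\end{equation}
Let $F$ be the distribution function of $S_1$, and define
\[
\Psi(r)=-\frac1\pi\,\Gamma(1+r)\Gamma(\alpha-r)\sin\pi(\alpha\rho-r)\qquad(-1<\re r<\alpha).
\]
By Stirling's formula, $\Psi$ grows polynomially along vertical lines.

\begin{Proposition}\label{sup}
\textup{(i)} For $0<\re r<\alpha\rho$ we have $\EE S_1^{\alpha-r}=-\alpha\Psi(r)\,\EE S_1^{-r}/r$.

\textup{(ii)} The function \eqref{kuz} decays exponentially along vertical lines in its strip. The function $F$ is smooth on $(0,\infty)$, and $F(z)+zF'(z)\le C_\gamma z^\gamma$ for all $z>0$ and $\gamma\in[0,\alpha\rho)$.

\textup{(iii)} Let $\varphi$ be the density of $\log S_1$. For each $r\in[0,\alpha-1)$, the function $e^{-rx}\varphi(x)$ is integrable and unimodal.
\end{Proposition}

\begin{proof}
Applying the functional equation of $\cG$ to the four factors in \eqref{kuz} that depend on $r$, we get
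\[
\frac{\EE S_1^{\alpha-r}}{\EE S_1^{-r}}=\frac{\alpha\,\Gamma(\alpha-r)\Gamma(r)}{\Gamma(\alpha\rho-r)\Gamma(1-\alpha\rho+r)} .
\]
The reflection formula turns this into (i).

Next use \eqref{weier} and $y^{-2}=\int_0^\infty xe^{-yx}dx$. For real $r$ this yields
\[
\frac{d^2}{dr^2}\log\EE S_1^r=\int_0^\infty\bigl(e^{-rx}k_-(x)+e^{rx}k_+(x)\bigr)x\,dx,
\]
where
\[
k_-(x)=\frac{e^{\alpha\hat\rho x}-1}{e^x-1}\,\frac{e^{-(\alpha-1)x}}{1-e^{-\alpha x}},\qquad
k_+(x)=\frac{e^{(1-\alpha\rho)x}-1}{e^x-1}\,\frac{e^{-\alpha\hat\rho x}}{1-e^{-\alpha x}} .
\]
Hence $\log S_1$ is infinitely divisible, with L\'evy density $k_\pm(|x|)/|x|$ for $\pm x>0$. For real $r$ in the strip, it follows that
\[
|\EE S_1^{r+iu}|\le\EE S_1^r\,\exp\Bigl(-\int_0^1(1-\cos ux)e^{-rx}k_-(x)\,\frac{dx}x\Bigr).
\]
Since $xk_-(x)\to\hat\rho>0$ as $x\downarrow0$, the decay is exponential. The smoothness of $F$ and the bound on $zF'(z)$ follow by Mellin inversion, and the bound on $F$ follows from Markov's inequality. This proves (ii).

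Finally, the probability density proportional to $e^{-rx}\varphi(x)$ is infinitely divisible, with $k_-$ and $k_+$ replaced by $e^{rx}k_-(x)$ and $e^{-rx}k_+(x)$. Both functions are nonincreasing for $0\le r<\alpha-1$, because $(e^{bx}-1)/(e^x-1)$ is nonincreasing for $b\in[0,1]$. So this density is self-decomposable. Every self-decomposable law is unimodal \cite{Ya}, which proves (iii).
\end{proof}

2. The function $\Psi$ is known to be the Laplace exponent of a Lamperti-stable process (see \cite{CC} and \cite[Theorem 1]{KP}). We need this fact in the following form. For $1<\re r<\alpha$, two integrations by parts and the beta integral give
\begin{align*}
\int_0^\infty\bigl[(1-x)_+^r-1+rx\bigr]\frac{dx}{x^{1+\alpha}}&=\frac{\Gamma(-\alpha)\Gamma(1+r)}{\Gamma(1+r-\alpha)},\\
\int_0^\infty\bigl[(1+x)^r-1-rx\bigr]\frac{dx}{x^{1+\alpha}}&=\frac{\Gamma(-\alpha)\Gamma(\alpha-r)}{\Gamma(-r)} .
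\end{align*}
Multiply these by $c_+$ and $c_-$, respectively, and add. By the reflection formula,
\begin{equation}\label{psiint}
\int_\R\bigl[(1-x)_+^r-1+rx\bigr]\nu(dx)=\Psi(r).
\end{equation}
Now differentiate twice, substitute $1-x=e^y$ and continue analytically. For $-1<\re r<\alpha$ we obtain
\begin{equation}\label{psi2}
\Psi''(r)=\int_\R y^2e^{ry}\Pi(y)\,dy,\qquad
\Pi(y)=\frac{(c_+1_{\{y<0\}}+c_-1_{\{y>0\}})\,e^y}{|e^y-1|^{1+\alpha}} .
\end{equation}

\begin{Proposition}\label{rzero}
The equation $\Psi(r+q)=\Psi(r)$ has a unique root $r_0$ in $(-1,\alpha-q)$. Moreover, $\rho_*<1/2$ and
\[
r_0\le0\iff\rho\le\rho_*,\qquad\qquad r_0\ge a\iff\rho\ge1-\rho_* .
\]
\end{Proposition}

\begin{proof}
By \eqref{psi2}, $\Psi$ is strictly convex, and it vanishes at $\alpha\rho-1$ and $\alpha\rho$. So $\Psi(r+q)-\Psi(r)$ is strictly increasing, negative at $\alpha\rho-1$ and positive at $\alpha\rho-q$. This gives $r_0$.

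We have $r_0\le0$ if and only if $\Psi(q)\ge\Psi(0)$, that is,
\[
\Gamma(p)\Gamma(1+\alpha-p)\sin\pi(\alpha\rho-q)\le\Gamma(\alpha)\sin\pi\alpha\rho .
\]
This fails if $\alpha\rho=1$. If $\alpha\rho<1$, expand the sine on the left and divide by $\sin\pi\alpha\rho$. The inequality becomes $\cot\pi\alpha\rho\ge\cot\pi\alpha\rho_*$, which proves the first equivalence.

Replacing $\rho$ by $\hat\rho$ turns $\Psi(r)$ into $\Psi(\alpha-1-r)$, and hence turns $r_0$ into $a-r_0$. This gives the second equivalence. It also shows that $r_0=a/2>0$ when $\rho=1/2$, so that $\rho_*<1/2$.
\end{proof}

\section{The optimal stopping problem}\label{sec4}

1. We extend functions on $[0,\infty)$ to $\R$ by setting $f(z)=f(0)$ for $z<0$, and we put
\[
Lf(z)=\int_\R\bigl[f(z-x)-f(z)+xf'(z)\bigr]\nu(dx),\qquad \LL_Zf(z)=zf'(z)+\alpha Lf(z).
\]
Let $\cD$ be the class of functions $f\in C^1(\R)$ that are constant on $(-\infty,0]$ and satisfy
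\[
|f'(x)-f'(y)|\le C\min(|x-y|^q,|x-y|^\gamma)\qquad(x,y\in\R)
\]
for some $C$ and some $\gamma\in(\alpha-1,1]$. The next result is a version of \cite[Proposition 7]{BDP} for jumps of both signs.

\begin{Proposition}\label{ito}
If $f\in\cD$, then $Lf$ is bounded and continuous, and
\begin{equation}\label{mart}
e^{-ps}f(Z_s)-\int_0^se^{-pu}(\LL_Zf-pf)(Z_u)\,du
\end{equation}
is a martingale. Moreover, $G\in\cD$, the function $H=\LL_ZG-pG$ is bounded and continuous on $[0,\infty)$, and for every stopping time $\sigma\le\infty$,
\begin{equation}\label{dynkin}
\EE\,e^{-p\sigma}G(Z^z_\sigma)=G(z)+\EE\int_0^\sigma e^{-ps}H(Z^z_s)\,ds .
\end{equation}
\end{Proposition}

\begin{proof}
The integrand in $Lf$ is bounded by $C\min(|x|^p,|x|^{1+\gamma})$, which is $\nu$-integrable. This gives the first claim.

Let $\tilde X_s=\int_0^se^u\,dX_{t(u)}$. This is a purely discontinuous martingale, and its jump measure has compensator $\alpha\,ds\,\nu(dx)$. We have
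\[
dZ_s=Z_s\,ds-d\tilde X_s+e^s\,d(z\vee S_{t(s)}),\qquad Z_s=(Z_{s-}-\Delta\tilde X_s)_+ .
\]
The continuous part of $z\vee S_{t(s)}$ grows only when $Z_s=0$, and $f'(0)=0$. So if $f$ is also $C^2$, It\^o's formula and compensation of the jumps show that \eqref{mart} is a local martingale. Since $|f(z)|+|zf'(z)|\le C(1+z^p)$, the bound \eqref{bounds} provides an integrable majorant on bounded time intervals. Hence \eqref{mart} is a martingale. For general $f\in\cD$, convolve $f$ with a smooth probability density supported in $[0,\eps]$. The result belongs to $\cD$ with the same constants, and we may let $\eps\downarrow0$ by dominated convergence.

Since $G'(z)=pz^qF(z)$, Proposition \ref{sup}(ii) gives $|G''(z)|\le C_\gamma z^{\gamma-1}$ for each $\gamma\in[q,q+\alpha\rho)$. Using this with $\gamma=q$, and with some $\gamma\in(\alpha-1,1\wedge(q+\alpha\rho))$, we see that $G\in\cD$. Also
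\begin{equation}\label{euler}
zG'(z)-pG(z)=-p\,\EE[S_1^p;\,S_1>z],
\end{equation}
so $H$ is bounded and continuous. Finally, $e^{-ps}G(Z^z_s)$ is bounded by $(z+S_1+\hat S_1)^p+\EE S_1^p$ and tends to $(z\vee S_1-X_1)^p$ as $s\to\infty$. Optional sampling and dominated convergence give \eqref{dynkin}.
\end{proof}

2. We can now describe $H$ on the whole half-line.

\begin{Proposition}\label{factor}
There is a positive, bounded, increasing and real analytic function $Q$ on $\R$ such that $\eta=Q'/Q$ decreases strictly from $\eta(-\infty)=a$ to $\eta(+\infty)=0$, and
\begin{equation}\label{Hfac}
H(z)=p\alpha\,z^{-a}\,Q(\log z)\,\bigl(r_0-\eta(\log z)\bigr)\qquad(z>0).
\end{equation}
Moreover, $e^{-ax}Q(x)$ has a finite positive limit as $x\to-\infty$.
\end{Proposition}

\begin{proof}
1. \emph{A Mellin integral for $H$.} Put $m(r)=\EE S_1^{-r}/r$. The contour integrals below are taken along a fixed line $\re r=\gamma\in(0,a)$, and they converge absolutely by Proposition \ref{sup}(ii). Mellin inversion gives $F(z)=\frac1{2\pi i}\int m(r)z^rdr$, and hence
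\[
G(z)=G(0)+\frac p{2\pi i}\int m(r)\,\frac{z_+^{r+p}}{r+p}\,dr\qquad(z\in\R).
\]
For fixed $z>0$, the integrand of $L$ applied to $z_+^{r+p}$ is at most $C(1+|r|)^2\min(x^2,|x|^{\gamma+p})$ in modulus, and $\gamma+p<\alpha$. So we may apply $L$ under the integral sign. By \eqref{psiint} and the identity $\Psi(r+p)/(r+p)=-\Psi(r+q)/(a-r)$,
\[
\alpha LG(z)=-\frac{p\alpha}{2\pi i}\int\frac{\Psi(r+q)}{a-r}\,m(r)z^{r-a}\,dr .
\]
Next, $\int_0^\infty z^{a-r-1}\EE[S_1^p;S_1>z]\,dz=\EE S_1^{\alpha-r}/(a-r)$. By Proposition \ref{sup}(i), this equals $-\alpha\Psi(r)m(r)/(a-r)$. Inverting and using \eqref{euler}, we arrive at
\begin{equation}\label{Hmellin}
H(z)=\frac{p\alpha}{2\pi i}\int\frac{\Psi(r)-\Psi(r+q)}{a-r}\,m(r)z^{r-a}\,dr .
\end{equation}

2. \emph{Removing the root $r_0$.} Let $n(y)=|e^{qy}-1|\,\Pi(y)$. By \eqref{psi2}, the derivative of $\Psi(r+q)-\Psi(r)$ is $\int|y|e^{ry}n(y)\,dy$. Therefore, for $-1<\re r<\alpha-q$,
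\[
\Psi(r+q)-\Psi(r)=\int_\R\operatorname{sgn}(y)\,(e^{ry}-e^{r_0y})\,n(y)\,dy .
\]
Insert $e^{ry}-e^{r_0y}=(r-r_0)\int_0^ye^{rv+r_0(y-v)}dv$, change the order of integration and put $x=-v$. This gives
\begin{equation}\label{theta}
\Psi(r+q)-\Psi(r)=(r-r_0)\,\Theta(r),\qquad\Theta(r)=\int_\R e^{-rx}w(x)\,dx,
\end{equation}
where
\[
w(x)=\int_0^\infty e^{-r_0u}n(-x-u)\,du\quad(x>0),\qquad
w(x)=\int_0^\infty e^{r_0u}n(u-x)\,du\quad(x<0).
\]
In particular, $w$ is nonnegative, integrable and not identically zero.

Consider the function
\[
\omega(v)=\frac{v(1-v^q)}{(1-v)^{1+\alpha}}=\Bigl(\frac{1-v^p}{1-v}-1\Bigr)(1-v)^{-\alpha}\qquad(0<v<1).
\]
It is increasing, because $v^p$ is convex. Direct substitution shows that $n(y)=c_+\omega(e^y)$ for $y<0$, and $n(y)=c_-e^{-ay}\omega(e^{-y})$ for $y>0$. Consequently,
\begin{equation}\label{cusp}
w\text{ is nonincreasing on }(0,\infty),\qquad e^{-ax}w(x)\text{ is nondecreasing on }(-\infty,0).
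\end{equation}

3. \emph{A log-concave kernel.} Define
\[
W(x)=\int_{-\infty}^xw(y)\,dy,\qquad K(x)=e^{ax}\int_x^\infty e^{-ay}W(y)\,dy .
\]
Then $K$ is positive, bounded and $C^1$. It satisfies $aK=K'+W$ and $K'(x)=\int_0^\infty e^{-au}w(x+u)\,du$. Thus
\[
\frac{K'}K=\frac{aK'}{K'+W}\in[0,a].
\]
On $(0,\infty)$, the function $K'$ is nonincreasing by \eqref{cusp}, and $W$ is nondecreasing. On $(-\infty,0)$, the function $e^{-ax}K'(x)=\int_x^\infty e^{-ay}w(y)\,dy$ is nonincreasing, while $e^{-ax}W(x)=\int_0^\infty e^{-ax}w(x-u)\,du$ is nondecreasing by \eqref{cusp}. So the continuous function $K'/K$ is nonincreasing on both half-lines. Hence $K$ is log-concave.

4. \emph{The function $Q$.} Let $Q=K*\varphi$, that is, $Q(x)=\EE K(x-\log S_1)$. Then $Q$ is positive and bounded, and $0\le Q'\le aQ$. For $0<\re r<a$,
\[
\int_\R e^{-rx}Q(x)\,dx=\frac{\Theta(r)\,m(r)}{a-r} .
\]
This transform decays exponentially along vertical lines, so $Q$ is real analytic. Comparing with \eqref{Hmellin} and \eqref{theta}, we find that $H(e^x)=p\alpha e^{-ax}(r_0Q(x)-Q'(x))$. This is \eqref{Hfac}.

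Fix $r\in(0,a)$. The function $e^{-rx}Q(x)$ is the convolution of $e^{-rx}K(x)$, which is integrable and log-concave, with $e^{-rx}\varphi(x)$, which is integrable and unimodal by Proposition \ref{sup}(iii). By Ibragimov's theorem \cite{Ib}, such a convolution is unimodal. So we cannot have $\eta(x_1)<r<\eta(x_2)$ with $x_1<x_2$. Since $r$ is arbitrary and $0\le\eta\le a$, the function $\eta$ is nonincreasing.

As $Q$ is bounded, $\eta(+\infty)=0$. As $x\to-\infty$, monotone convergence gives
\[
e^{-ax}Q(x)\to\Theta(a)\,\EE S_1^{-a}/a .
\]
This limit is positive, and it is finite because $a<\alpha-q$ and $a<\alpha\rho$. Hence the monotone function $\eta-a$, which is the logarithmic derivative of $e^{-ax}Q(x)$, tends to $0$ at $-\infty$. Being analytic and nonconstant, $\eta$ is strictly decreasing.
\end{proof}

We will use the following consequence of \eqref{Hfac}.

\begin{Proposition}\label{compare}
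Let $b>0$, let $f\ge0$ be bounded and measurable on $[0,b]$, and put
\[
J(z)=\alpha c_+\int_{-\infty}^b\frac{f(y)}{(z-y)^{1+\alpha}}\,dy\qquad(z\ge b).
\]
If $J(b)\le H(b)$, then $J(z)<H(z)$ for all $z>b$.
\end{Proposition}

\begin{proof}
Since $f=f(0)$ on the negative half-line, the function
\[
z^\alpha J(z)=c_+f(0)+\alpha c_+\int_0^bf(y)\,z^\alpha(z-y)^{-1-\alpha}\,dy
\]
is nonincreasing on $[b,\infty)$. On the other hand, $H(b)\ge0$ means that $\eta(\log b)\le r_0$. Therefore $z^\alpha H(z)=p\alpha z^pQ(\log z)(r_0-\eta(\log z))$ is strictly increasing on $[b,\infty)$.
\end{proof}

\section{Predicting the ultimate supremum}\label{sec5}

1. We are ready to prove the main result.

\begin{Theorem}\label{main}
Let $1<p<\alpha<2$, let $X$ be given by \eqref{cf}, and let $\rho_*$ be given by \eqref{rhostar}. The problem \eqref{problem} has an almost surely unique optimal stopping time. This stopping time and the stopping set $D$ of \eqref{osp} are as follows.

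\textup{I.} If $\rho\le\rho_*$, then $D=\varnothing$, the optimal stopping time is $T$, and $V=T^{p/\alpha}\,\EE\hat S_1^p$.

\textup{II.} If $\rho_*<\rho<1-\rho_*$, then $D=[z_*,\infty)$ for some $z_*\in(0,\infty)$, and the optimal stopping time is \eqref{tau}.

\textup{III.} If $\rho\ge1-\rho_*$, then $D=[0,\infty)$, the optimal stopping time is $0$, and $V=T^{p/\alpha}\,\EE S_1^p$.
\end{Theorem}

The moments in parts I and III are given by \eqref{kuz}, with $\rho$ and $\hat\rho$ interchanged in the case of $\hat S_1$.

\begin{proof}
By Propositions \ref{rzero} and \ref{factor}, $H<0$ on $(0,\infty)$ in case I, and $H>0$ on $(0,\infty)$ in case III. Almost surely, $Z_s>0$ for almost every $s$. So for every starting point, \eqref{dynkin} shows that the only optimal time is $\sigma=\infty$ in case I and $\sigma=0$ in case III.

In case II we have $0<r_0<a$. By Proposition \ref{factor}, there is $z_0>0$ such that $H<0$ on $[0,z_0)$ and $H>0$ on $(z_0,\infty)$. Moreover, $z^aH(z)\to\ell:=p\alpha r_0Q(+\infty)>0$ as $z\to\infty$. Put
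\[
U(z)=G(z)-V(z)=\sup_\sigma\,\EE\int_0^\sigma e^{-ps}(-H)(Z^z_s)\,ds .
\]
This function is nonnegative and bounded. It is continuous, because $H$ is bounded and continuous and $Z^z_s$ is continuous in $z$. We use the standard facts of optimal stopping theory \cite[Section 2]{PS}. The process
\[
M_s=e^{-ps}U(Z_s)-\int_0^se^{-pu}H(Z_u)\,du
\]
is a bounded supermartingale. The first entry time $\sigma_D$ of $Z$ into the closed set $D=\{U=0\}$ is optimal. If $\sigma$ is any optimal time, then $Z_\sigma\in D$ on $\{\sigma<\infty\}$, and $M$ stopped at $\sigma$ is a martingale.

1. \emph{The set $D$ is nonempty and does not contain $0$.} Start at $0$ and stop on leaving $[0,z_0)$. This shows that $U(0)>0$.

To see that $D\ne\varnothing$ we argue as in \cite{BDP}. If $D$ were empty, then $\sigma=\infty$ would be optimal, and $\EE\int_0^\infty e^{-ps}H(Z^z_s)\,ds=-U(z)<0$ for all $z$. Let $H^+$ and $H^-$ be the positive and negative parts of $H$. Since $Z^z_s/z\to e^s$ as $z\to\infty$, Fatou's lemma gives
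\[
\liminf_{z\to\infty}z^a\,\EE\int_0^\infty e^{-ps}H^+(Z^z_s)\,ds\ge\ell/\alpha .
\]
By \eqref{bounds}, the corresponding expectation for $H^-$ is at most $C\,\PP(S_1>z-z_0)=o(z^{-a})$. This is a contradiction.

2. \emph{An inequality at points of $D$.} For $z\ge b>0$ let
\[
J_b(z)=\alpha c_+\int_{-\infty}^bU(y)(z-y)^{-1-\alpha}\,dy .
\]
This is the rate of jumps of $Z$ from $z$ into $[0,b)$, weighted by the value of $U$ after the jump. We claim that
\begin{equation}\label{JH}
J_b(b)\le H(b)\qquad\text{for every }b\in D .
\end{equation}
Start $Z$ at $b$, take $0<\eps<\delta<b$, and let $\zeta>0$ be the exit time from $(b-\eps,b+\eps)$. The process can exit into $[0,b-\delta)$ only by a jump. Since $U\ge0$, the compensation formula gives
\[
0=U(b)\ge\EE M_\zeta\ge\EE\int_0^\zeta e^{-ps}(J_{b-\delta}-H)(Z_s)\,ds .
\]
Hence the continuous function $J_{b-\delta}-H$ is nonpositive somewhere in $[b-\eps,b+\eps]$. Letting $\eps\downarrow0$ and then $\delta\downarrow0$, we obtain \eqref{JH}.

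3. \emph{The set $D$ is a half-line.} Let $b=z_*:=\min D$. By \eqref{JH} and Proposition \ref{compare}, $J_b<H$ on $(b,\infty)$. Start $Z$ at $z>b$, let $\sigma$ be any optimal time, and let $\kappa>0$ be the first entry time into $[0,b]$. We have $U(b)=0$, and $U(Z_\sigma)=0$ on $\{\sigma<\infty\}$. So the term $e^{-p(\sigma\wedge\kappa)}U(Z_{\sigma\wedge\kappa})$ is nonzero only if $\kappa\le\sigma$ and $Z$ jumps into $[0,b)$ at time $\kappa$. By the compensation formula,
\begin{equation}\label{half}
0\le U(z)=\EE M_{\sigma\wedge\kappa}=\EE\int_0^{\sigma\wedge\kappa}e^{-ps}(J_b-H)(Z_s)\,ds .
\end{equation}
The integrand is strictly negative, so $\sigma=0$ and $U(z)=0$. Thus $D=[z_*,\infty)$, and the time change turns $\sigma_D$ into \eqref{tau}.

4. \emph{Uniqueness.} Let $\sigma$ be optimal for an arbitrary starting point, so that $\sigma\ge\sigma_D$. Repeating \eqref{half} from a fixed time $s$ onward shows that $\PP(\sigma>s,\,Z_s>z_*)=0$. By \eqref{bounds}, the process $Z$ started in $D$ enters $(z_*,\infty)$ immediately, because $X$ enters $(-\infty,0)$ immediately. By the strong Markov property and right-continuity, on $\{\sigma>\sigma_D\}$ there is almost surely a rational $s<\sigma$ with $Z_s>z_*$. Hence $\sigma=\sigma_D$ almost surely.
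\end{proof}

Part III holds for $X$ exactly when part I holds for $-X$. Symmetric processes always fall under part II.

2. \emph{No negative jumps.} Let $\rho=1-1/\alpha$, so that $\Psi(r)=\Gamma(1+r)/\Gamma(1+r-\alpha)$. The breakdown points in \cite{BDP} are defined by the sign of a constant $\ell(\alpha,p)$, which in our notation equals $p\alpha(\Psi(0)-\Psi(q))/a$. Hence part I applies exactly when $\alpha\le\alpha_*$ or $p\ge p_*(\alpha)$. For all these parameters the stopping set is empty, $V_1<G$ on $[0,\infty)$, and
\[
V=T^{p/\alpha}\,\frac{\Gamma(1+p)}{\Gamma(1+p/\alpha)} .
\]
This answers the question raised after Proposition 12 in \cite{BDP}.

For the other parameters we can identify $z_*$. By \cite[Propositions 6 and 8]{BDP}, we have $\LL_ZV_1=pV_1$ on $(0,\infty)$ and
\[
V_1(z)=\frac{\Gamma(1+p)}{\Gamma(1+p/\alpha)}\sum_{n=0}^\infty(-1)^n\Bigl(-\frac p\alpha\Bigr)_n\frac{z^{\alpha n}}{\Gamma(\alpha n+1)},
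\]
where $(x)_n=x(x+1)\cdots(x+n-1)$. In the next statement, the formula for $V$ on $[0,z_*]$ and the fact that $z_*$ is a root are due to \cite{BDP}.

\begin{Proposition}\label{root}
Suppose that $\rho=1-1/\alpha>\rho_*$. Then $z_*$ is the only positive root of
\[
G'(z)V_1(z)=G(z)V_1'(z).
\]
We have $V=G(z_*)V_1/V_1(z_*)$ on $[0,z_*]$, and $V=G$ on $[z_*,\infty)$.
\end{Proposition}

\begin{proof}
Now $Z$ has no positive jumps, and it tends to infinity. If $\sigma_b$ is its hitting time of $b\ge z$, then \eqref{proj} gives $\EE e^{-p\sigma_b}=V_1(z)/V_1(b)$. Together with Theorem \ref{main}, this gives the formula for $V$. It also shows that $R=G/V_1$ is minimal at $z_*$, so $R'(z_*)=0$.

As $z\downarrow0$, the derivative $V_1'(z)$ is asymptotic to a positive multiple of $z^{\alpha-1}$, while $G'(z)=o(z^{\alpha-1})$ by Proposition \ref{sup}(ii). So $R'<0$ near $0$. Let $b$ be the smallest positive zero of $R'$, and put $f=G-R(b)V_1$. Then $f>0$ on $[0,b)$, $f(b)=f'(b)=0$, and $\LL_Zf-pf=H$ on $(0,\infty)$. With $J$ as in Proposition \ref{compare}, the last identity at $b$ reads $J(b)=H(b)$. Hence $J<H$ on $(b,\infty)$.

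The function $g=f1_{(b,\infty)}$ has a locally Lipschitz derivative and satisfies
\[
\LL_Zg-pg=(H-J)1_{(b,\infty)} .
\]
Let $b<z<y$. Apply Proposition \ref{ito} to a member of $\cD$ that agrees with $g$ on $(-\infty,y+1]$, and stop at $\sigma_y$. This yields $g(y)V_1(z)/V_1(y)>g(z)$. So $g/V_1=R-R(b)$ is strictly increasing on $(b,\infty)$.

Suppose that $R'(y)=0$ for some $y>b$. Then $h=g-g(y)V_1/V_1(y)$ is nonpositive on $(-\infty,y]$, and $h(y)=h'(y)=0$. Therefore $(\LL_Zh-ph)(y)\le0$. But this quantity equals $H(y)-J(y)>0$. So $b$ is the only positive zero of $R'$, and $b=z_*$.
\end{proof}

3. \emph{Concave errors.} We finally turn to $p<1$, and we allow every $\alpha\in(0,2)$.

\begin{Theorem}\label{concave}
Let $X$ be given by \eqref{cf}, and let $0<p<1\wedge\alpha$. In the problem \eqref{problem}, $\tau\equiv0$ is optimal if $\rho\le1/2$, and $\tau\equiv T$ is optimal if $\rho\ge1/2$. Thus $V=T^{p/\alpha}\min(\EE S_1^p,\EE\hat S_1^p)$.
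\end{Theorem}

\begin{proof}
Let $\Delta(k)=\EE(\hat S_1\wedge k)-\EE(S_1\wedge k)$ for $k>0$. Apply Proposition \ref{order} below to $X$ or to $-X$. It shows that $\Delta\le0$ if $\rho\ge1/2$, and $\Delta\ge0$ if $\rho\le1/2$.

Put $A_z=z\vee S_1$ and $B_z=A_z-X_1$. If $k\le z$, then $B_z\wedge k\le k=A_z\wedge k$. If $k>z$, then
\[
B_z\wedge k-B_0\wedge k\le B_z-B_0=(z-S_1)_+=A_z\wedge k-A_0\wedge k .
\]
Since $B_0$ has the law of $\hat S_1$, we get $\EE(B_z\wedge k)-\EE(A_z\wedge k)\le\Delta(k)1_{\{k>z\}}$, with equality for $z=0$. Now use $x^p=p(1-p)\int_0^\infty(x\wedge k)k^{p-2}dk$. As $\Delta$ has constant sign,
\[
V_1(z)-G(z)\le p(1-p)\int_z^\infty\Delta(k)k^{p-2}\,dk\le d:=\bigl(V_1(0)-G(0)\bigr)_+ .
\]
By \eqref{proj}, every stopping time $\sigma$ therefore satisfies
\[
\EE e^{-p\sigma}G(Z^0_\sigma)\ge\EE e^{-p\sigma}V_1(Z^0_\sigma)-d=V_1(0)-d=\min\bigl(V_1(0),G(0)\bigr).
\]
The values $G(0)$ and $V_1(0)$ are attained by $\tau\equiv0$ and $\tau\equiv1$, respectively. The sign of $\Delta$ decides which of them is smaller.
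\end{proof}

\appendix
\section{Comparison of the two suprema}

\begin{Proposition}\label{order}
If $X$ is given by \eqref{cf} with $\rho\ge1/2$, then $\EE(\hat S_1\wedge k)\le\EE(S_1\wedge k)$ for all $k>0$.
\end{Proposition}

\begin{proof}
We may assume that $\rho>1/2$. If $\alpha\le1$, write $X=X^\circ+A$, where $X^\circ$ is symmetric and $A$ is an independent subordinator (a linear drift if $\alpha=1$). Then $-X$ has the law of $X^\circ-A$, and the claim follows.

Let $\alpha>1$. The stick-breaking representation of the concave majorant \cite[Theorem 1]{PU} and scaling give
\[
S_1\overset{\mathrm{law}}=\sum_{n\ge1}\ell_n^{1/\alpha}\xi_n^+,\qquad
\hat S_1\overset{\mathrm{law}}=\sum_{n\ge1}\ell_n^{1/\alpha}\xi_n^- .
\]
Here $(\ell_n)$ is the uniform stick-breaking sequence on $[0,1]$, and the $\xi_n$ are independent copies of $X_1$, independent of $(\ell_n)$. Condition on $(\ell_n)$, replace the summands of a partial sum one at a time, and pass to the limit. This reduces the claim to
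\begin{equation}\label{onestep}
\EE(X_1^-\wedge k)\le\EE(X_1^+\wedge k)\qquad(k>0).
\end{equation}

By Zolotarev's formula \cite[Theorem 2.6.3]{Zo},
\[
\EE(X_1^+)^r=\frac{\Gamma(1+r)}{\Gamma(1+r/\alpha)}\cdot\frac{\sin\pi\rho r}{\alpha\sin(\pi r/\alpha)}\qquad(0<r<\alpha).
\]
The first factor is $\EE Y^r$ for a Mittag-Leffler variable $Y$. The second is $\EE N_\rho^{r/\alpha}$, where $N_\rho\ge0$ has tail
\[
\PP(N_\rho>y)=\frac1{\pi\alpha}\operatorname{arccot}\frac{y+\cos\pi\alpha\rho}{\sin\pi\alpha\rho}\qquad(y\ge0),
\]
and $\operatorname{arccot}$ takes values in $(0,\pi)$. For $\alpha\rho=1$ the tail is $\alpha^{-1}1_{\{y<1\}}$. So $X_1^+$ and $X_1^-$ have the laws of $YN_\rho^{1/\alpha}$ and $YN_{\hat\rho}^{1/\alpha}$, with independent factors.

The difference $\PP(N_\rho>y)-\PP(N_{\hat\rho}>y)$ equals $\rho-\hat\rho>0$ at $y=0$, and it changes sign at most once. For $\alpha\rho<1$ this holds because both arguments of $\operatorname{arccot}$ are affine in $y$, and for $\alpha\rho=1$ it is immediate. Also, $N_\rho^{1/\alpha}$ and $N_{\hat\rho}^{1/\alpha}$ have the same mean, since $\sin\pi\rho=\sin\pi\hat\rho$. Integrating the difference of their tails over $[0,k]$ therefore gives $\EE(N_{\hat\rho}^{1/\alpha}\wedge k)\le\EE(N_\rho^{1/\alpha}\wedge k)$ for all $k>0$. Conditioning on $Y$ now yields \eqref{onestep}.
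\end{proof}

\end{document}
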